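\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Simplices for Mixed Radix Numeral Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solus attached a lattice simplex to each place value of the base-$r$ numeral system and proved that its $h^\ast$-polynomial is real-rooted, hence unimodal.
He suggested that real-rootedness might extend to all mixed radix systems.
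We prove the extension under a divisibility condition on consecutive radices, which covers the base-$r$ and factoradic simplices at once.
We then show that it is false in general: it fails in dimension four, it fails for reflexive simplices, and no fixed lower bound on the radices restores it.
Nevertheless, in all dimensions beyond an absolute constant, every mixed radix simplex has a unimodal $h^\ast$-polynomial.
Finally, we disprove the conjecture that the base-$r$ $n$-simplices are Ehrhart positive, by showing that this holds for all $r$ exactly when $n\leq4$.
\end{abstract}

\maketitle

\section{Introduction}
For a vector $q=(q_1,\ldots,q_n)$ of positive integers, let
$$
\Delta_{(1,q)}:=\conv(e_1,\ldots,e_n,-q)\subset\R^n,
$$
where $e_1,\ldots,e_n$ is the standard basis.
This lattice simplex has normalized volume $1+q_1+\cdots+q_n$, and it is reflexive exactly when each $q_k$ divides that volume.
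The \emph{Ehrhart polynomial} $i(P;t):=|tP\cap\Z^n|$ and the \emph{$h^\ast$-polynomial} of an $n$-dimensional lattice polytope $P\subset\R^n$ are related by
$$
\sum_{t\geq0}i(P;t)z^t=\frac{h^\ast(P;z)}{(1-z)^{n+1}},
\qquad h^\ast(P;z)=h_0^\ast+h_1^\ast z+\cdots+h_n^\ast z^n;
$$
see \cite{BR07}.
The $h^\ast$-polynomial is \emph{log-concave} if $(h_k^\ast)^2\geq h^\ast_{k-1}h^\ast_{k+1}$ for all $k$, and \emph{unimodal} if its coefficients weakly increase and then weakly decrease.
Both properties hold if it is \emph{real-rooted}.
We call $P$ \emph{Ehrhart positive} if all coefficients of $i(P;t)$ are positive.

Solus \cite{S19} used numeral systems to find simplices $\Delta_{(1,q)}$ with real-rooted $h^\ast$-polynomials.
His main theorem \cite[Theorem 4.5]{S19} treats the \emph{base-$r$ $n$-simplex} $\B_{(r,n)}$, given by $q_k=(r-1)r^{k-1}$.
He also showed that a reflexive simplex coming from the factoradic system has an Eulerian $h^\ast$-polynomial, and in \cite{S18} he proved that both families have real-rooted local $h^\ast$-polynomials.
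Two problems are raised in \cite[Section 5]{S19}.
The first is whether real-rootedness extends to arbitrary radices $c_1,\ldots,c_n\geq2$, that is, to
$$
q_k=(c_k-1)c_1\cdots c_{k-1}.
$$
The second is whether $\B_{(r,n)}$ is always Ehrhart positive; this is recorded as Conjecture 5.1.1 in Liu's survey \cite{L19}.
We know of no earlier solution to either problem.

Here we answer both in the negative, and we prove two positive extensions of Solus's theorem.
The $h^\ast$-polynomial is real-rooted whenever $c_k-1$ divides $c_{k+1}-1$ or $c_{k+1}$ for all $k\leq n-2$ (Theorem~\ref{thm: real-rooted}).
Real-rootedness can fail if this condition is violated at a single index, even when all radices are large (Proposition~\ref{prop: small} and Theorem~\ref{thm: large}).
On the other hand, there is an absolute constant $n_0$ such that in every dimension $n\geq n_0$ the $h^\ast$-polynomial is unimodal, with no hypothesis on the radices (Theorem~\ref{thm: unimodal}).
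We do not compute $n_0$, and we do not prove unimodality for all radices in the dimensions below it.

The paper is organized as follows.
In Section~\ref{sec: mixed}, we express the $h^\ast$-polynomial as a sum over walks on the real line.
In Section~\ref{sec: real}, we prove the positive and negative results on real-rootedness.
In Section~\ref{sec: unimodal}, we prove unimodality.
In Section~\ref{sec: positivity}, we find the dimensions in which all base-$r$ simplices are Ehrhart positive.

\section{Mixed Radix Simplices}
\label{sec: mixed}
A \emph{radix} is an integer that is at least $2$.
Given radices $c=(c_1,\ldots,c_n)$, we write $m_k:=c_k-1$, and we let $a_k:=c_1\cdots c_k$ denote the place values, with $a_0:=1$.

\begin{definition}
The \emph{mixed radix simplex} $\Delta_c$ is $\Delta_{(1,q)}$ for $q_k:=m_ka_{k-1}$.
Its normalized volume is $a_n$.
\end{definition}

\begin{example}[The simplices of \cite{S19}]
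\label{ex: known}
For $c=(r,\ldots,r)$ we get $\B_{(r,n)}$.
By \cite[Proposition 3.3]{S19}, the $n$-simplex of a reflexive mixed radix system with radices $c_1,c_2,\ldots$ has weights $m_kc_{k+1}\cdots c_n$, so it is $\Delta_{(c_n,\ldots,c_1)}$.
In particular, the factoradic simplex is $\Delta_{(n+1,n,\ldots,2)}$.
\end{example}

Our starting point is the following formula of Braun, Davis and Solus.

\begin{theorem}[\cite{BDS18}; see {\cite[Theorem 3.1]{S19}}]
\label{thm: bds}
If $Q=1+q_1+\cdots+q_n$, then $h^\ast(\Delta_{(1,q)};z)=\sum_{b=0}^{Q-1}z^{\omega(b)}$, where $\omega(b)=b-\sum_{k=1}^n\lfloor q_kb/Q\rfloor$.
\end{theorem}

Let $\{x\}$ denote the fractional part of $x$.
For a radix $r$, with $m=r-1$, and $x\in\R$, define
$$
u_r(x):=x+\{mx\}=rx-\lfloor mx\rfloor,
\qquad
p_r(x):=\min\{t\in\R: t+\lfloor mt\rfloor\geq rx\}.
$$
Let $P_r(x)$ be the $r$-element multiset formed by $u_r(x)$ and the $m$ points of $\frac1m\Z\cap(x,x+1]$.

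\begin{lemma}
\label{lem: steps}
The following hold.
\begin{enumerate}
\item The map $p_r$ is nondecreasing, $p_r(x+1)=p_r(x)+1$, and $x\leq p_r(x)\leq x+\frac1r$.
\item The elements of $P_r(x)$, in weakly increasing order, are $p_r(x+j/r)$ for $0\leq j\leq m$.
\item $P_r(-x)=\{1-y:y\in P_r(x)\}$ as multisets.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi(t):=t+\lfloor mt\rfloor$ is increasing and right-continuous, and it satisfies $\psi(t+1)=\psi(t)+r$ and $rt-1<\psi(t)\leq rt$.
This gives (1).
For $t\in[x,x+1)$, the number of elements of $P_r(x)$ that are at most $t$ is
$$
\lfloor mt\rfloor-\lfloor mx\rfloor+1+\lfloor t-u_r(x)\rfloor=1+\lfloor\psi(t)-rx\rfloor.
$$
It exceeds $j$ exactly when $t\geq p_r(x+j/r)$.
Both lists in (2) lie in $[x,x+1]$ and have $r$ terms, so they agree.
If $mx\in\Z$, then $P_r(x)=\frac1m\Z\cap[x,x+1]$.
Otherwise $x$ and $x+1$ are not in $\frac1m\Z$, and $u_r(-x)=1-u_r(x)$.
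In both cases (3) follows.
\end{proof}

A \emph{numeral} for $c$ is a string $\eta=(\eta_1,\ldots,\eta_n)$ of digits $\eta_k\in\{0,\ldots,m_k\}$.
Its \emph{walk} from $x_0\in\R$ is given by
$$
x_k:=p_{c_k}\left(x_{k-1}+\eta_k/c_k\right)\in P_{c_k}(x_{k-1}).
$$
We let $\Omega(\eta):=\lceil x_n\rceil$ for the walk from $x_0=0$.
We also define
$$
(T_rf)(x):=\sum_{y\in P_r(x)}f(y),\qquad E(x):=z^{\lceil x\rceil},\qquad F_c:=T_{c_1}\cdots T_{c_n}E.
$$
Note that $F_c(x+1)=zF_c(x)$.

\begin{theorem}
\label{thm: walks}
For all radices $c=(c_1,\ldots,c_n)$ and all $x\in\R$,
\begin{equation}
\label{eqn: window}
F_c(x)=\sum_{y\in a_n^{-1}\Z\,\cap\,[x,x+1)}z^{u_{c_n}\circ\cdots\circ u_{c_1}(y)}.
\end{equation}
Moreover, $h^\ast(\Delta_c;z)=F_c(0)=\sum_\eta z^{\Omega(\eta)}$, where $\eta$ runs over all numerals for $c$.
\end{theorem}

\begin{proof}
Since $u_r(y)\equiv ry\pmod 1$, the exponents in \eqref{eqn: window} are integers.
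We use induction on $n$, the case $n=0$ being clear.
Let $r=c_1$, $m=r-1$ and $k=\lfloor mx\rfloor$.
On $[l/m,(l+1)/m)$ the map $u_r$ is $y\mapsto ry-l$.
This affine map sends that interval onto $[l/m,1+(l+1)/m)$, and it sends $a_n^{-1}\Z$ onto $(c_2\cdots c_n)^{-1}\Z$.

Cut $[x,x+1)$ at the points $l/m$ with $k<l\leq k+m$.
The images of the pieces are half-open intervals, the last of which may be empty.
Their left endpoints are $u_r(x)$ and these points $l/m$, and their right endpoints are $u_r(x)+1$ and the points $1+l/m$.
The number of intervals that cover a given point depends only on these two multisets of endpoints.
Hence we may replace the images by the intervals $[y,y+1)$ for $y\in P_r(x)$.
By induction, the right side of \eqref{eqn: window} is then $\sum_{y\in P_r(x)}F_{(c_2,\ldots,c_n)}(y)=F_c(x)$.

For $y=b/a_n$, the exponent in \eqref{eqn: window} is $b/a_n+\sum_k\{q_kb/a_n\}=\omega(b)$.
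So $F_c(0)=h^\ast(\Delta_c;z)$ by Theorem~\ref{thm: bds}.
The last equality is Lemma~\ref{lem: steps}(2).
\end{proof}

The next lemma follows by applying Lemma~\ref{lem: steps} to each step of a walk.

\begin{lemma}
\label{lem: walks}
The endpoint $x_n$ of a walk has the following properties.
\begin{enumerate}
\item It is nondecreasing in $x_0$ and in each digit, it increases by $1$ when $x_0$ does, and it changes by at most $1$ when one digit is changed.
\item $\sum_k\eta_k/c_k\leq x_n-x_0\leq\sum_k(\eta_k+1)/c_k$.
\item The walk from $-x_0$ with digits $m_k-\eta_k$ ends at $n-x_n$.
\end{enumerate}
\end{lemma}

The smallest numeral has $\Omega=0$ and the largest has $\Omega=n$.
Raising one digit at a time, we see that $h_k^\ast>0$ for all $0\leq k\leq n$.

\section{Real-Rootedness}
\label{sec: real}

\subsection{A divisibility condition}
Fix $z$ with argument $\theta\in(0,\pi)$, and let $X\subset\R$ satisfy $X+1=X$.
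We call a nowhere zero function $f:X\to\mathbb C$ \emph{ordered} if $f(x+1)=zf(x)$ and $f$ has a nondecreasing choice of argument $\vartheta:X\to\R$ with $\vartheta(x+1)=\vartheta(x)+\theta$.
This is a pointwise form of interlacing \cite{B15}.
The two halves of the next lemma correspond to the interlacing recursions in \cite[Lemma 4.4]{S19} and \cite{SV15}.
What is new is that one operator realizes both, so they can be mixed.

\begin{lemma}
\label{lem: ordered}
Let $m=r-1$.
If $f$ is ordered on $\frac1m\Z$, then $T_rf$ is ordered on $\frac1m\Z$ and on $\frac1r\Z$.
\end{lemma}

\begin{proof}
For $d=m$ put $y_j:=j/m$, and for $d=r$ put $y_j:=p_r(j/r)$.
In both cases $(y_j)_{j\in\Z}$ is nondecreasing, $y_{j+d}=y_j+1$, and $P_r(j/d)=\{y_j,\ldots,y_{j+m}\}$.
All $y_j$ lie in $\frac1m\Z$, because $u_r(j/r)\in\Z$.
Any $r$ consecutive terms $f(y_j)$ lie in a sector of angle $\theta<\pi$.
So a sum of at most $r$ consecutive terms is nonzero, and it has an argument between those of its first and last terms.
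With $R_j:=f(y_{j+1})+\cdots+f(y_{j+m})$ we have
$$
T_rf(j/d)=f(y_j)+R_j,\qquad T_rf((j+1)/d)=R_j+f(y_{j+m+1}).
$$
Thus $\arg T_rf(j/d)\leq\arg R_j\leq\arg T_rf((j+1)/d)$.
Replacing $j$ by $j+d$ multiplies each sum by $z$ and adds $\theta$ to its argument.
\end{proof}

\begin{theorem}
\label{thm: real-rooted}
Suppose that $c_k-1$ divides $c_{k+1}-1$ or $c_{k+1}$ for each $1\leq k\leq n-2$.
Then $h^\ast(\Delta_c;z)$ is real-rooted.
\end{theorem}

\begin{proof}
Fix $z$ in the open upper half-plane, and set $m_0:=1$.
We show that $F_{(c_{k+1},\ldots,c_n)}$ is ordered on $\frac1{m_k}\Z$ for $k=n-1,\ldots,0$.
Since $E$ is ordered on $\R$, Lemma~\ref{lem: ordered} shows that $F_{(c_n)}$ is ordered on $\frac1{c_n}\Z$.
By \eqref{eqn: window} we have $F_{(c_n)}(x)=F_{(c_n)}(\lceil c_nx\rceil/c_n)$, so it is ordered on all of $\R$.
For $k\leq n-2$, the set $\frac1{m_k}\Z$ is contained in $\frac1{m_{k+1}}\Z$ or in $\frac1{c_{k+1}}\Z$, so Lemma~\ref{lem: ordered} gives the inductive step.
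The case $k=0$ gives $h^\ast(\Delta_c;z)=F_c(0)\neq0$.
\end{proof}

\begin{example}[Real-rooted families]
The theorem applies to the base-$r$ and factoradic simplices.
It also applies to every sequence with entries in $\{2,3\}$, every sequence with entries in $\{3,4\}$, and sequences such as $c_k=2^k+1$ and $c_k=k!+1$.
\end{example}

\subsection{Simplices with non-real roots}
We now show that some hypothesis is needed.

\begin{proposition}
\label{prop: small}
The simplex $\Delta_{(4,2,2,2)}$, for which $q=(3,4,8,16)$, and the reflexive simplex $\Delta_{(4,2,2,3,2)}$, for which $q=(3,4,8,32,48)$, have $h^\ast$-polynomials
$$
1+7z+15z^2+8z^3+z^4
\quad\text{and}\quad
1+10z+37z^2+37z^3+10z^4+z^5.
$$
Neither is real-rooted.
There are mixed radix simplices with non-real-rooted $h^\ast$-polynomial in every dimension $n\geq4$.
\end{proposition}

\begin{proof}
Let $(f_0,f_1,f_2):=(F_c(0),F_c(\frac13),F_c(\frac23))$.
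By Theorem~\ref{thm: walks}, $h^\ast(\Delta_{(4,c)};z)=(1+z)f_0+f_1+f_2$.
Prepending the radix $2$ to $c$ replaces the triple by
$$
((1+z)f_0,\ zf_0+f_2,\ zf_0+zf_1).
$$
The triple is $(1,z,z)$ for empty $c$, and $(1+4z+z^2,\,4z+2z^2,\,2z+4z^2)$ for $c=(3,2)$.
Three and two iterations, respectively, give the stated polynomials.

A real-rooted polynomial $h$ satisfies $(h')^2\geq hh''$ on $\R$.
For the first polynomial, the values of $h,h',h''$ at $-\frac13$ are $\frac4{81},-\frac{13}{27},\frac{46}3$, which violate this inequality.
The second equals $z^2(1+z)(y^2+9y+26)$ with $y=z+z^{-1}$, so $-1$ is its only real root.
Finally, prepending the radix $2$ multiplies the $h^\ast$-polynomial by $1+z$.
\end{proof}

By Example~\ref{ex: known}, the second simplex belongs to the reflexive numeral system with radices $2,3,2,2,4,2,2,\ldots$.
The next theorem shows that small radices are not the cause of the failure.
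We write $w^N$ for the concatenation of $N$ copies of $w$.
The proof compares the growth rates of competing terms in a linear recurrence, in the spirit of Beraha, Kahane and Weiss \cite{BKW78}.

\begin{theorem}
\label{thm: large}
Let $w=(w_1,\ldots,w_L)$ be radices with $\gcd(w_1-1,\ldots,w_L-1)=1$, and let $C:=w_1\cdots w_L$.
For every sufficiently large integer $I$, there are infinitely many $N$ such that $h_N(z):=h^\ast(\Delta_{(C^I,w^N)};z)$ is not real-rooted.
\end{theorem}

\begin{proof}
Put $M:=\prod_j(w_j-1)$, $X:=\frac1M\Z$, $\delta:=1/(MC)$ and $U:=u_{w_L}\circ\cdots\circ u_{w_1}$.
Of the $C$ walks for $w$ from $x$, one applies $u_{w_j}$ at every step and ends at $U(x)$.
The others enter $X$ and stay there.
Let $B(x)\subset X\cap[x,x+L]$ be the multiset of their endpoints.
The functions $f_N:=F_{w^N}$ then satisfy
\begin{equation}
\label{eqn: recurrence}
f_{N+1}(x)=f_N(Ux)+\sum_{y\in B(x)}f_N(y).
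\end{equation}

\emph{Step 1: the map $U$.}
If $0\leq x<\delta$, then all points $w_1\cdots w_jx$ are less than $1/M$, so $U(x)=Cx$ and $B(x)=B(0)$.
If $\delta\leq x<1$, we claim that $U(x)\geq x+\delta$.
Suppose not.
Then for each $j$, the input of $u_{w_j}$ lies in $[x,x+\delta)$, and it exceeds some $g_j\in\frac1{w_j-1}\Z$ by an amount in $[0,\delta)$.
The points $g_j\in X$ lie in $(x-\delta,x+\delta)$ and $2\delta\leq1/M$, so they coincide.
By the hypothesis on the gcd, their common value is an integer.
This contradicts $0\leq x-g_1<\delta$.
In particular, $U(x)>x$ for all $x\notin\Z$.

\emph{Step 2: decay on $X$.}
The vector of values of $f_N$ on $X\cap[0,1)$ evolves by a matrix $W(z)$.
The coefficient of $z^k$ in its $(x,y)$ entry counts the walks for $w$ from $x$ to $y+k$.
Walks never move left, so $W(0)$ is triangular.
By Step 1, its only nonzero diagonal entry is a $1$ in position $(0,0)$.
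The corresponding right eigenvector is the coordinate vector $e_0$.
The left eigenvector $\ell$ with $\ell_0=1$ is a row of $\lim_N W(0)^N$, so it is nonnegative.
Hence, near $z=0$, the matrix $W(z)$ has a simple eigenvalue $1+Az+O(z^2)$, where
$$
A=\ell\,W'(0)e_0\geq W'(0)_{0,0}\geq1,
$$
and all other eigenvalues are near $0$.
We may therefore fix $\varepsilon\in(0,1)$ such that $W(z)$ has spectral radius less than $1$ at both
$$
z_0:=-\varepsilon\qquad\text{and}\qquad z_1:=\varepsilon e^{2\pi\ii/3}.
$$
Let $z\in\{z_0,z_1\}$ and $\hat f(x):=\sum_Nf_N(x)t^N$.
There is $\tau>1$ such that $\hat f(y)$ converges absolutely on $|t|\leq\tau$ for all $y\in X$.
We take $I\geq2$ so large that $\varepsilon^{-1/I}<\tau$.

\emph{Step 3: the generating function.}
By \eqref{eqn: recurrence}, $\hat f(x)=s(x)+t\hat f(Ux)$, where
$$
s(x):=E(x)+t\sum_{y\in B(x)}\hat f(y).
$$
We have $s(x+1)=zs(x)$, and $s(x)$ is bounded independently of $I$ for $x\in[0,1]$ and $|t|\leq\tau$.
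For $0<x<\delta$, Step 1 gives $s(x)=s^\ast(t):=z-1+(1-t)\hat f(0)$.

Let $Y:=(C^I-1)^{-1}\Z\cap(0,1)$.
For $x\in Y$ we have $U^I(x)\equiv C^Ix\equiv x\pmod1$, so $U^I(x)=x+\nu(x)$ for an integer $\nu(x)\geq1$.
By Theorem~\ref{thm: walks},
$$
H(t):=\sum_Nh_N(z)t^N=(1+z)\hat f(0)+\sum_{x\in Y}\frac{\sum_{j=0}^{I-1}t^js(U^jx)}{1-z^{\nu(x)}t^I}.
$$
Thus $H$ is holomorphic for $|t|<\varepsilon^{-1/I}$, and so
\begin{equation}
\label{eqn: upper}
\limsup_N|h_N(z_1)|^{1/N}\leq\varepsilon^{1/I}.
\end{equation}

\emph{Step 4: a pole.}
Let $z=z_0$ and $t_0:=\varepsilon^{-1/I}e^{-\pi\ii/I}$, so that $zt_0^I=1$.
Only the points $x\in Y$ with $\nu(x)=1$ contribute to the residue of $H$ at $t_0$.
One such point is $1/(C^I-1)$.
Indeed, along its orbit under $U^I$ each input of $u_{w_j}$ is at most $C^I/(w_j(C^I-1))<1/(w_j-1)$, so each $u_{w_j}$ acts as multiplication by $w_j$.

The points with $\nu=1$ split into cycles $y_0<\cdots<y_{I-1}$ with $Uy_j=y_{j+1}$ and $Uy_{I-1}=y_0+1$.
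Since $t_0^js(U^jy_0)$ has period $I$ in $j$, one cycle contributes
$$
\Big(\sum_{k=0}^{I-1}t_0^{-k}\Big)\Big(\sum_{j=0}^{I-1}t_0^js(y_j)\Big)
=\frac{1-z}{1-t_0^{-1}}\left(s^\ast(t_0)\,\frac{z^{-1}-1}{t_0-1}+O(1)\right)
$$
to $\lim_{t\to t_0}(1-zt^I)H(t)$.
The error term is uniform in $I$ and in the cycle, because $|t_0^j|\leq1/\varepsilon$ and, by Step 1, at most $1/\delta$ of the $y_j$ lie outside $(0,\delta)$.
As $I\to\infty$ we have $t_0\to1$ and $s^\ast(t_0)\to z-1\neq0$.
So the main term in the last bracket, which is the same for all cycles, is unbounded.
For large $I$ the contributions therefore cannot cancel, and $t_0$ is a pole.
Hence
\begin{equation}
\label{eqn: lower}
\limsup_N|h_N(z_0)|^{1/N}=\varepsilon^{1/I}.
\end{equation}

\emph{Step 5: conclusion.}
If $h_N$ is real-rooted, it is a product of factors $1+\alpha z$ with $\alpha>0$.
By the weighted AM--GM inequality,
$$
|1+\alpha z_1|^2=\tfrac34(1-\alpha\varepsilon)^2+\tfrac14(1+\alpha\varepsilon)^2\geq|1+\alpha z_0|^{3/2},
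$$
so $|h_N(z_1)|\geq|h_N(z_0)|^{3/4}$.
If this held for all large $N$, then \eqref{eqn: upper} and \eqref{eqn: lower} would give $\varepsilon^{1/I}\geq\varepsilon^{3/(4I)}$, which is false.
\end{proof}

\begin{example}[One failure of divisibility]
Let $r\geq2$ and $w=(2r,2r-1,\ldots,r+1)$.
Every $w^N$ satisfies the hypothesis of Theorem~\ref{thm: real-rooted}, so $(C^I,w^N)$ can violate it only at $k=1$.
All radices exceed $r$, yet Theorem~\ref{thm: large} gives non-real roots.
\end{example}

In these examples the dimension must be allowed to grow, as we now observe.

\begin{proposition}
\label{prop: fixed n}
For each $n$ there is $r_0$ such that $h^\ast(\Delta_{(c_1,\ldots,c_n)};z)$ is real-rooted whenever all $c_k\geq r_0$.
\end{proposition}

\begin{proof}
Let $V_1,\ldots,V_n$ be independent and uniform on $[0,1)$, and take $\eta_k=\lfloor c_kV_k\rfloor$.
By Lemma~\ref{lem: walks}(2), $|x_n-\sum_kV_k|\leq\sum_k1/c_k$.
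So as $\min_kc_k\to\infty$, the polynomial $h^\ast(\Delta_c;z)/a_n$ tends to the generating function of $\lceil\sum_kV_k\rceil$.
This is $zA_n(z)/n!$, where $A_n$ is the Eulerian polynomial of degree $n-1$ \cite{T73}.
The roots of $A_n$ are simple and negative \cite{C74}, so all nearby real polynomials of degree $n$ are real-rooted.
\end{proof}

\section{Unimodality}
\label{sec: unimodal}
In this section, we prove the following theorem, whose constants do not depend on the radices.
We write $h(z)=\sum_kh_kz^k$ for $h^\ast(\Delta_c;z)$, and probabilities refer to a uniformly random numeral.

\begin{theorem}
\label{thm: unimodal}
For each $\varepsilon>0$ there is $n_1(\varepsilon)$ such that, for all $n\geq n_1(\varepsilon)$ and all radices $c_1,\ldots,c_n$,
$$
h_k^2>h_{k-1}h_{k+1}\qquad\text{for }\varepsilon n\leq k\leq(1-\varepsilon)n.
$$
Moreover, there is an absolute constant $n_0$ such that $h^\ast(\Delta_c;z)$ is unimodal whenever $n\geq n_0$ or $\min_kc_k\geq n_0$.
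\end{theorem}

The outer coefficients are handled by double counting.
For the others we use a local limit argument of the kind in \cite{B73,OR85}.
The main work is to make its estimates uniform in the radices.

\subsection{The outer coefficients}

\begin{lemma}
\label{lem: tails}
If $0\leq k\leq(n-2)/7$, then $h_k\leq h_{k+1}$ and $h_{n-k}\geq h_{n-k+1}$.
\end{lemma}

\begin{proof}
Call a digit $\eta_j$ \emph{low} if $\eta_j<m_j/2$ and \emph{high} if $\eta_j>m_j/2$.
High digits have $\eta_j/c_j\geq\frac12$, and digits that are not low have $\eta_j/c_j\geq\frac13$.
If $\Omega(\eta)\leq k$, then $\sum_j\eta_j/c_j\leq k$ by Lemma~\ref{lem: walks}(2).
So $\eta$ has at most $2k$ high digits and at least $n-3k$ low digits.
Replacing one low digit $\eta_j$ by $m_j-\eta_j$ gives a numeral with $\Omega\leq k+1$ and at most $2k+1$ high digits.
Each numeral therefore arises in at most $2k+1$ ways, and
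$$
(2k+1)(h_0+\cdots+h_{k+1})\geq(n-3k)(h_0+\cdots+h_k).
$$
Since $n-3k\geq2(2k+1)$, we get $h_{k+1}\geq h_0+\cdots+h_k\geq h_k$.

If $\Omega(\eta)\geq n-k+1$, then $\sum_j(m_j-\eta_j)/c_j\leq n-x_n<k$.
The same count, with low and high exchanged, gives $h_{n-k}\geq\sum_{j>n-k}h_j$.
\end{proof}

\subsection{The central coefficients}
We first show that walks are slow, or fast, with probability bounded away from zero.

\begin{lemma}
\label{lem: slow}
For each $L\geq1$ there is $\beta_L\in(0,1)$ such that, for any $L$ radices and any $x_0$, each of the events $x_L\leq\lceil x_0\rceil+1$ and $x_L\geq\lfloor x_0\rfloor+L-1$ has probability at least $\beta_L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: walks}, it suffices to treat the first event for $x_0=0$.
For $y\geq0$, Lemma~\ref{lem: steps} gives $p_r(y)\leq u_r(y)\leq ry$, and hence
$$
p_r(y)-y\leq\min(ry,1/r)\leq\sqrt y.
$$
Choose $\xi\in(0,1)$ so small that the $L$-fold iterate of $x\mapsto x+\xi+\sqrt{x+\xi}$ is at most $1$ at $x=0$.
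If $\eta_k\leq\xi c_k$ for all $k$, then $x_L\leq1$.
This happens with probability at least $\beta_L:=\xi^L$.
\end{proof}

The first part of the next lemma uses Dobrushin's contraction argument \cite{D56}.

\begin{lemma}
\label{lem: estimates}
For each $R\geq1$ there are $\delta,\gamma>0$ such that the following hold for all $n$, all radices, and all $\rho\in[1/R,R]$.
\begin{enumerate}
\item On the disc $|z/\rho-1|<\delta$, the function $h(z)/h(\rho)$ has a holomorphic logarithm that vanishes at $\rho$ and has modulus at most $n$.
\item $|h(\rho e^{\ii\theta})|\leq h(\rho)\exp(-\gamma\lfloor n/5\rfloor\theta^2)$ for $|\theta|\leq\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_k(x;z):=F_{(c_{k+1},\ldots,c_n)}(x)$, and put $\zeta:=z/\rho$ and $g_k(x):=F_k(x;z)/F_k(x;\rho)$.
Then $g_k(x+1)=\zeta g_k(x)$, $g_n(x)=\zeta^{\lceil x\rceil}$, and $g_0(0)=h(z)/h(\rho)$.
By Lemma~\ref{lem: walks}(1), the positive function $F_k(\cdot\,;\rho)$ is monotone.
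So its values on a closed unit interval differ by a factor of at most $R$.
Therefore
\begin{equation}
\label{eqn: markov}
g_{k-1}(x)=\sum_{y\in P_{c_k}(x)}\lambda_k(x,y)g_k(y),
\qquad
\lambda_k(x,y):=\frac{F_k(y;\rho)}{F_{k-1}(x;\rho)}\geq\frac1{Rc_k},
\end{equation}
and the weights $\lambda_k(x,y)$ sum to $1$.

(1) Let $\alpha:=1/(4R)$ and $\delta:=\alpha^2/5$.
We show by descending induction that $g_k(1)\neq0$ and that the set $g_k((0,1])$ has diameter at most $\alpha|g_k(1)|$.
This is clear for $k=n$.
For the inductive step, rescale so that $g_k(1)=1$, and let $G$ be the function of period $1$ that agrees with $g_k$ on $(0,1]$.
On $(0,2]$ we have $|g_k-G|\leq\delta(1+\alpha)\leq2\delta$.
So for $x\in(0,1]$, the value $g_{k-1}(x)$ is within $2\delta$ of the average $\sum_y\lambda_k(x,y)G(y)$.

For every $x$, the multiset $P_{c_k}(x)$ meets each class of $\frac1{m_k}\Z/\Z$.
Hence any two of these averages have a common part of weight at least $m_k/(Rc_k)\geq2\alpha$.
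It follows that $g_{k-1}((0,1])$ has diameter at most $(1-2\alpha)\alpha+4\delta$, while $|g_{k-1}(1)-1|\leq\alpha+2\delta$.
Since
$$
(1-2\alpha)\alpha+4\delta\leq\alpha(1-\alpha-2\delta),
$$
the induction closes.
Now $h(z)/h(\rho)=\prod_{k=1}^ng_{k-1}(1)/g_k(1)$.
Each factor is holomorphic in $z$, equals $1$ at $z=\rho$, and is within $\alpha+2\delta\leq\frac12$ of $1$.
The sum of their principal logarithms is as required.

(2) Consider five consecutive radices and any starting point $x$.
Let $Q(y)$ be the probability that the walk ends at $y$.
We claim that
\begin{equation}
\label{eqn: overlap}
\sum_y\min(Q(y),Q(y+1))\geq\beta:=\beta_4^2/16.
\end{equation}
Let $r=m+1$ be the fifth radix.
For $0\leq l<m$, put $V_l:=\lfloor x_4-l/m\rfloor$, which is a function of the first four digits.
By the definition of $P_r$, we have $Q(l/m+j+1)\geq\Prob(V_l=j)/r$ for $j\in\Z$.

By Lemma~\ref{lem: slow}, two independent numerals give different values of $V_l$ with probability at least $\beta_4^2$.
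Pass from one to the other by changing one digit at a time.
Each intermediate numeral is uniformly distributed, and each of the four changes moves $V_l$ by at most $1$.
The probability that a given change moves $V_l$ is thus at most $2S_l$, where
$$
S_l:=\sum_j\min(\Prob(V_l=j),\Prob(V_l=j+1)).
$$
Hence $8S_l\geq\beta_4^2$.
Summing over $l$ and using $m/r\geq\frac12$ proves \eqref{eqn: overlap}.

Now let $\zeta=e^{\ii\theta}$.
Iterating \eqref{eqn: markov} expresses $g_{k-5}(x)$ as an average of values $g_k(y)$ with weights at least $R^{-5}Q(y)$.
For each $y$, set aside weight $\frac12R^{-5}\min(Q(y),Q(y+1))$ from each of $y$ and $y+1$.
Since $|g_k(y)+g_k(y+1)|=2\cos(\theta/2)|g_k(y)|$, we obtain
$$
\sup|g_{k-5}|\leq\left(1-R^{-5}\beta(1-\cos(\theta/2))\right)\sup|g_k|.
$$
Also $\sup|g_{k-1}|\leq\sup|g_k|$ for all $k$, and $1-\cos(\theta/2)\geq\theta^2/\pi^2$.
So (2) holds with $\gamma:=\beta/(\pi^2R^5)$.
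\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unimodal}]
Fix an integer $L\geq4/\varepsilon$, and put $R:=1/\beta_L$ and $b:=\lceil n/L\rceil$.
Apply Lemma~\ref{lem: slow} to successive blocks of $L$ steps, extending the last block if needed.
This gives $\Prob(x_n\leq b)\geq R^{-b}$, and Lemma~\ref{lem: walks}(3) then gives $\Prob(x_n\geq n-b)\geq R^{-b}$.
The function $\kappa(s):=\log(h(e^s)/h(1))$ is convex with $\kappa(0)=0$.
For $S:=\log R$, these bounds give $\kappa(-S)\geq-2bS$ and $\kappa(S)\geq(n-2b)S$.
By convexity, $\kappa'(-S)\leq2b$ and $\kappa'(S)\geq n-2b$.

Hence, for large $n$ and $\varepsilon n\leq k\leq(1-\varepsilon)n$, there is $\rho\in[1/R,R]$ such that the distribution $\mu_j:=h_j\rho^j/h(\rho)$ has mean $k$.
Let $\sigma^2$ be its variance, and let $\varphi(\theta):=\sum_j\mu_je^{\ii(j-k)\theta}$.
From here on, all constants depend only on $\varepsilon$.
Lemma~\ref{lem: estimates}(1) and Cauchy's estimates give $\sigma^2=O(n)$ and
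$$
\log\varphi(\theta)=-\sigma^2\theta^2/2+O(n|\theta|^3)
$$
in a fixed neighborhood of $0$.
Lemma~\ref{lem: estimates}(2) then gives $\sigma^2\geq2\gamma\lfloor n/5\rfloor$.
Consequently $\varphi(s/\sigma)\to e^{-s^2/2}$ as $n\to\infty$, and $|\varphi(s/\sigma)|\leq e^{-\gamma's^2}$ for $|s|\leq\pi\sigma$ and a constant $\gamma'>0$.
By Fourier inversion,
$$
\mu_k^2-\mu_{k-1}\mu_{k+1}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\varphi(\theta)\varphi(\theta')\left(1-\cos(\theta-\theta')\right)d\theta\,d\theta'.
$$
Substitute $\theta=s/\sigma$ and $\theta'=s'/\sigma$.
Along any sequence of choices of $c$ and $k$ with $n\to\infty$, dominated convergence gives
$$
\sigma^4\left(\mu_k^2-\mu_{k-1}\mu_{k+1}\right)\longrightarrow\frac1{8\pi^2}\iint_{\R^2}(s-s')^2e^{-(s^2+s'^2)/2}\,ds\,ds'=\frac1{2\pi}>0.
$$
The left side has the sign of $h_k^2-h_{k-1}h_{k+1}$, which proves the first assertion.

Now take $\varepsilon=\frac18$.
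For large $n$, the ratios $h_{k+1}/h_k$ decrease for $n/8\leq k\leq7n/8$.
By Lemma~\ref{lem: tails}, they are at least $1$ for $k\leq(n-2)/7$ and at most $1$ for $k\geq n-(n-2)/7$.
These ranges overlap, so $h$ is unimodal.
In the finitely many remaining dimensions, Proposition~\ref{prop: fixed n} applies once $\min_kc_k$ is large.
\end{proof}

\section{Ehrhart Positivity}
\label{sec: positivity}
We now return to the base-$r$ simplices.
The negative coefficients below come from the Bernoulli number $B_4=-\frac1{30}$.
Caicedo, Juhnke and Poullot \cite[Theorem 3.5]{CJP25} found a negative coefficient in the same degree for certain $s$-lecture hall simplices.

\begin{theorem}
\label{thm: positivity}
The simplex $\B_{(r,n)}$ is Ehrhart positive for all $r\geq2$ if and only if $n\leq4$.
For each $n\geq5$, the coefficient of $t^{n-4}$ in $i(\B_{(r,n)};t)$ is negative for all large $r$.
In particular, the linear coefficient of $i(\B_{(14,5)};t)$ is $-268/15$.
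\end{theorem}

\begin{proof}
Let $m=r-1$.
For $c=(r,\ldots,r)$ the walk from $0$ stays in $\frac1m\Z$, and $x_n=\sum_k\eta_k/m$.
By Theorem~\ref{thm: walks}, $i(\B_{(r,n)};t)$ counts the pairs of a numeral $\eta$ and a vector $v\in\Z_{\geq0}^n$ with $\sum_k(\eta_k+mv_k)\leq mt$.
This number is the coefficient of $y^{mt}$ in
$$
\frac1{1-y}\left(\frac{1+y+\cdots+y^m}{1-y^m}\right)^n=\frac1{1-y}\left(\frac1{1-y}+\frac{y^m}{1-y^m}\right)^n.
$$
Writing $(\Sigma f)(t):=f(0)+\cdots+f(t-1)$, we obtain
\begin{equation}
\label{eqn: ehrhart}
i(\B_{(r,n)};t)=\sum_{k=0}^n\binom nk\,\Sigma^k\binom{mt+n-k}{n-k}.
\end{equation}

Let $n\geq5$, and view the coefficient of $t^{n-4}$ as a polynomial in $m$.
The term $k=0$ contributes degree $n-4$, and the terms $k\geq2$ contribute degree at most $n-2$.
The coefficient of $t^{n-4}$ in $\Sigma\,t^{n-1}$ is $\frac1n\binom n4B_4$.
So the term $k=1$ gives the negative leading term $-\binom n4m^{n-1}/(30(n-1)!)$.

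The coefficients of $t^n$, $t^{n-1}$ and $t^0$ are positive for every lattice $n$-polytope \cite{BR07}.
Expanding \eqref{eqn: ehrhart} by means of $\Sigma\binom tj=\binom t{j+1}$ gives
\begin{align*}
[t]\,i(\B_{(r,3)};t)&=(3m^2+7m+22)/12,\\
[t]\,i(\B_{(r,4)};t)&=(2m^2+5m+25)/12,\\
[t^2]\,i(\B_{(r,4)};t)&=(4m^3+17m^2+24m+35)/24,\\
[t]\,i(\B_{(r,5)};t)&=(-5m^4+40m^3+215m^2+314m+1644)/720.
\end{align*}
The first three are positive, which settles $n\leq4$.
The last equals $-268/15$ at $m=13$.
\end{proof}

\section{A Closing Remark}
\label{sec: closing}
Real-rootedness of $h^\ast(\Delta_c;z)$ depends on the arithmetic of the radices, whereas unimodality, at least in high dimension, does not.
The natural remaining question is whether $h^\ast(\Delta_c;z)$ is log-concave for every $c$.
Both polynomials in Proposition~\ref{prop: small} are log-concave.
Theorem~\ref{thm: unimodal} says nothing about log-concavity of the outer coefficients, and it leaves unimodality open when both $n$ and $\min_kc_k$ are below $n_0$.
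We also leave open whether real-rootedness can fail for $n=3$.
Finally, the proof of Theorem~\ref{thm: large} needs the walks on the grid $X$ to be unable to rest anywhere but at the integers.
It would be interesting to know whether $\gcd(c_1-1,\ldots,c_n-1)\geq3$ is enough to force real-rootedness.

\end{document}
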